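\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Elliptic solutions to the DKP hierarchy and a many-body system with matrix momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poles of elliptic solutions to the DKP hierarchy (the Pfaff lattice) are shown to move as particles of a Calogero-Moser type system whose momenta are traceless $2\times 2$ matrices. Conversely, every point of the phase space comes from an essentially unique solution of the whole hierarchy. We give a Lax representation and, for generic data, linearize all flows on the Prym variety of the spectral curve.
\end{abstract}

\section{Introduction}

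The link between singular solutions of soliton equations and many-body systems goes back to the work of Airault, McKean and Moser \cite{AMM}. Krichever \cite{K80} proved that the poles of elliptic solutions to the Kadomtsev-Petviashvili (KP) equation obey the Calogero-Moser equations
\begin{equation}\label{cm}
\ddot x_i=4\sum_{j\neq i}\wp'(x_{ij}),\qquad x_{ij}=x_i-x_j,
\end{equation}
with no restrictions on the initial data. The higher KP flows were treated in \cite{Sh} for rational solutions and in \cite{PZ} for elliptic ones. The pole dynamics is also known for the matrix KP hierarchy \cite{KBBT,PZ2}, for the BKP equation \cite{RZ} and for the scalar and matrix CKP equations \cite{KZ,Z26}.

This covers three of the four classical types A, B, C, D of Jimbo and Miwa \cite{JM}. As far as we know, the problem has remained open for the last one, the DKP hierarchy, also called the coupled KP hierarchy \cite{HO} or the Pfaff lattice \cite{AHM}. (Elliptic curves have entered this theory through the spectral parameter \cite{AZ,FN}, which is a different matter.) The DKP hierarchy is a reduction of the two-component KP hierarchy \cite{Kakei}, but the results of \cite{KBBT,PZ2} do not apply to it. They require the residues at the poles to have rank one, whereas the reduction makes them scalar matrices.

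We solve the problem for tau-functions with simple zeros, in all times of the hierarchy. The equations of motion are found by Krichever's method of cancelling poles in the auxiliary linear problem. The converse rests on the fact that a Pfaffian has only a simple pole if its matrix has a simple pole with a residue of rank two.

The DKP hierarchy is the following set of equations for functions $\tau_n(\bt)$, $n\in\mathbb{Z}$, of the times $\bt=(t_1,t_2,\ldots)$:
\begin{equation}\label{bil}
\begin{aligned}
\res_z\Bigl[&z^{2n-2n'}e^{\xi(\bt-\bt',z)}\tau_n(\bt-[z^{-1}])\,\tau_{n'}(\bt'+[z^{-1}])\\
&+z^{2n'-2n-4}e^{-\xi(\bt-\bt',z)}\tau_{n+1}(\bt+[z^{-1}])\,\tau_{n'-1}(\bt'-[z^{-1}])\Bigr]=0.
\end{aligned}
\end{equation}
Here $\xi(\bt,z)=\sum_m t_mz^m$, $[s]=(s,s^2/2,s^3/3,\ldots)$ and $\res_z$ is the coefficient of $z^{-1}$. In Hirota's notation, its first equation is
$(D_1^4+3D_2^2-4D_1D_3)\tau_n\cdot\tau_n=24\tau_{n+1}\tau_{n-1}$. We put $t_1=x$, denote the $t_2$-derivative by a dot, and set
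\[
u=\p_x^2\log\tau_0,\qquad v_\pm=\tau_{\pm1}/\tau_0 .
\]
The $\tau_n$ are taken to be formal power series in $t_2,t_3,\ldots$ whose coefficients are entire functions of $x$.

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice $\Lambda$, and put $\eta(\omega)=\zeta(x+\omega)-\zeta(x)$ for $\omega\in\Lambda$. By the Legendre relation, $\eta(\omega)$ is not proportional to $\omega$, and every character of $\Lambda$ has the form
\[
\chi_{\lambda,k}(\omega)=e^{\lambda\eta(\omega)+k\omega},\qquad (\lambda,k)\sim(\lambda+\omega',k-\eta(\omega')),\quad \omega'\in\Lambda.
\]
We call a solution \emph{elliptic} if the shifts by periods act on it by trivial symmetries of (\ref{bil}):
\begin{equation}\label{ell}
\tau_n(x+\omega,t_2,\ldots)=\chi_{\mu,\nu}(\omega)^n\,e^{l_\omega(\bt)}\,\tau_n(\bt),\qquad\omega\in\Lambda,
\end{equation}
where $\mu,\nu$ are constants and $l_\omega$ is an affine function of the times. We assume throughout that $\tau_0(x,0,0,\ldots)$ has $N\geq1$ zeros modulo $\Lambda$, all of them simple. Then
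\begin{equation}\label{tau}
\tau_0=C(t_2,t_3,\ldots)\exp\Bigl(\gamma_0x+\tfrac12\gamma_1x^2+x\sum_{m\geq2}\gamma_mt_m\Bigr)\prod_{i=1}^N\sigma(x-x_i)
\end{equation}
with constants $\gamma_m$. To the pole $x_i$ of $u$ we attach the matrix
\begin{equation}\label{S}
S_i=\begin{pmatrix}p_i&a_i\\ b_i&-p_i\end{pmatrix},\qquad p_i=\tfrac12\dot x_i,\quad a_i=\res_{x=x_i}v_+,\quad b_i=\res_{x=x_i}v_- .
\end{equation}

For $\mu\notin\Lambda$ the interaction is expressed through the function
\[
\phi(x)=e^{\nu x}\frac{\sigma(x+\mu)}{\sigma(x)\sigma(\mu)}=\frac1x+\phi_0+\phi_1x+\ldots,
\]
and the equations of motion turn out to be $\dot x_i=2p_i$ and
\begin{equation}\label{eom}
\begin{aligned}
\dot p_i&=2\sum_{j\neq i}\Bigl(\wp'(x_{ij})+a_ib_j\phi(x_{ji})-a_jb_i\phi(x_{ij})\Bigr),\\
\dot a_i&=q_ia_i+2\sum_{j\neq i}a_j\Bigl(\phi'(x_{ij})+2p_i\phi(x_{ij})\Bigr),\\
\dot b_i&=-q_ib_i-2\sum_{j\neq i}b_j\Bigl(\phi'(x_{ji})+2p_i\phi(x_{ji})\Bigr),
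\end{aligned}
\end{equation}
where $q_i=2p_i^2+2a_ib_i+4\phi_0p_i+2\phi_1+4\gamma_1-4\sum_{j\neq i}\wp(x_{ij})$. At $a_i=b_i=0$ they reduce to (\ref{cm}). The phase space $\mathcal{M}_N$ consists of all sets $(x_i,S_i)_{i=1}^N$ with the $x_i$ distinct modulo $\Lambda$. They are taken up to relabelling and the shifts $(x_i,a_i,b_i)\to(x_i+\omega,\chi_{\mu,\nu}(\omega)a_i,\chi_{\mu,\nu}(\omega)^{-1}b_i)$. If $\mu\in\Lambda$, we may take $\mu=0$. In this case the equations of motion are (\ref{eomS}) below, and we include in the definition of $\mathcal{M}_N$ the conditions
\begin{equation}\label{res}
\sum_ia_ie^{-\nu x_i}=\sum_ib_ie^{\nu x_i}=0,\qquad \kappa:=N\nu+2\sum_ip_i\neq0 .
\end{equation}
The two equalities are forced by the residue theorem.

Our main result consists of three statements.
\begin{itemize}
\item[(A)] \emph{The poles of every elliptic solution obey these equations of motion, which admit a Lax representation.}
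\item[(B)] \emph{For any $\mu,\nu,\gamma_1,\gamma_2,\ldots$, every point of $\mathcal{M}_N$ gives the initial data of an elliptic solution to the whole hierarchy (\ref{bil}). This solution is unique up to a common factor $e^{l(\bt)}$ with affine $l$. The times $t_m$ act on $\mathcal{M}_N$ by the commuting holomorphic vector fields (\ref{flows}).}
\item[(C)] \emph{For $\mu\notin\Lambda$ these flows have $2N$ independent common integrals. A generic level set, taken modulo the scaling $(a_i,b_i)\to(sa_i,s^{-1}b_i)$, is an open subset of a finite union of translates of a Prym variety of dimension $2N-1$. The flows are linear on it and span its tangent space.}
\end{itemize}

The equations of motion are derived in Section 2, and the Lax representation and the integrals in Section 3. Section 4 describes the spectral curve. Statement (B) is proved in Section 5, and the proof of (C) is completed in Section 6. Two calculations are placed in the appendix.

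\section{The linear problem and dynamics of poles}

We first recall the standard theory of the hierarchy \cite{JM,KL,Kakei}. Put $J=\diag(1,-1)$. For a $2\times2$ matrix $X$ let $X^\#=(\tr X)I-X$, so that $(XY)^\#=Y^\#X^\#$. For pseudo-differential operators in $\p=\p_x$ put $(X\p^j)^\dag=(-\p)^jX^\#$. The wave function is $\Psi=w\,e^{\Xi}$, where $\Xi=\sum_mt_mz^mJ^{m-1}$ and
\begin{equation}\label{w}
w=\sum_{s\geq0}w_sz^{-s}=\frac1{\tau_0(\bt)}
\begin{pmatrix}\tau_0(\bt-[z^{-1}])&z^{-2}\tau_1(\bt+[-z^{-1}])\\
z^{-2}\tau_{-1}(\bt-[z^{-1}])&\tau_0(\bt+[-z^{-1}])\end{pmatrix}.
\end{equation}

Let $H$ be the space of rows $F=(F_1,F_2)$ with entries in $\CC((z^{-1}))$, equipped with the symmetric form
\[
(F,F')=\res_z\bigl(F_1(z)F'_2(-z)-F_2(z)F'_1(-z)\bigr),
\]
and let $H_-$ consist of the rows that are $O(z^{-1})$. A complement $U$ to $H_-$ has a basis $F^\alpha=\varepsilon^\alpha+O(z^{-1})$, where $\varepsilon^\alpha$ runs over $(z^j,0)$ and $(0,z^j)$, $j\geq0$. It is isotropic exactly when the matrix $\mathcal{A}_{\alpha\beta}=(F^\alpha,\varepsilon^\beta)$ is antisymmetric. We use the correspondence between solutions and isotropic subspaces in the following form.

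\emph{For a power series solution of (\ref{bil}) with $\tau_0(0)=1$, let $U$ be the span of the rows of $\p_x^j\Psi|_{\bt=0}$, $j\geq0$. This gives a bijection between such solutions and isotropic complements to $H_-$. All Taylor coefficients of the rows of $\Psi$ lie in $U$, and this property determines $\Psi$. Every Taylor coefficient of $\tau_n$ is a universal finite linear combination of Pfaffians of principal submatrices of $\mathcal{A}$.}

In fermionic terms, $U$ is the annihilator of a pure spinor, and this spinor is obtained from the vacuum by the exponential of the quadratic expression in creation operators defined by $\mathcal{A}$. Each coefficient of (\ref{bil}) involves only finitely many Taylor coefficients, so the correspondence holds for formal series over any commutative $\CC$-algebra. In view of the identity $\res_z(Pe^{xz})(P'e^{-xz})^\#=\res_\p PP'^\dag$, isotropy means that the operator $W=\sum_sw_s\p^{-s}$ satisfies the first of the equations
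\begin{equation}\label{sato}
W^\dag W=I,\qquad \p_{t_m}W=-(WJ^{m-1}\p^mW^\dag)_-W .
\end{equation}
The second one is the Sato equation.

Expanding (\ref{w}), we find
\begin{equation}\label{w12}
w_1=-\frac{\p_x\tau_0}{\tau_0}\,I,\qquad
w_2=\frac{\p_x^2\tau_0}{2\tau_0}\,I-\frac{\dot\tau_0}{2\tau_0}\,J+V,\qquad
V=\begin{pmatrix}0&v_+\\ v_-&0\end{pmatrix}.
\end{equation}
Thus $S_i$ is the residue at $x_i$ of the traceless part of $w_2$. At $m=2$ the Sato equation gives the linear problem
\begin{equation}\label{lin}
\mathcal{D}\Psi=0,\qquad \mathcal{D}=\p_{t_2}-J(\p_x^2+2Q),\qquad Q=uI-V .
\end{equation}

Now let the solution be elliptic. The second $x$-derivative of $\log\bigl(\tau_0/\prod_i\sigma(x-x_i)\bigr)$ is entire and periodic, so this logarithm is quadratic in $x$. Substituting it into (\ref{ell}) and using the Legendre relation, we obtain (\ref{tau}) and see that $\sum_ix_i$ is affine in the times. Hence the series
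\begin{equation}\label{kl}
k(z)=z-\sum_{m\geq1}\frac{\gamma_m}{m}z^{-m},\qquad
\lambda(z)=-\frac Nz+\sum_{m\geq2}\frac{z^{-m}}m\,\p_{t_m}\sum_ix_i
\end{equation}
do not depend on the times, just as for KP \cite{PZ}. By (\ref{ell}) and (\ref{w}),
\begin{equation}\label{mon}
w(x+\omega,z)=G_\omega\, w(x,z)\,G_\omega^{-1}\diag\bigl(\rho_\omega(z),\rho_\omega(-z)^{-1}\bigr),
\end{equation}
where $G_\omega=\diag(\chi_{\mu,\nu}(\omega),1)$ and $\rho_\omega(z)=e^{\lambda(z)\eta(\omega)+(k(z)-z)\omega}$.

We turn to the poles of the linear problem. Put $y=x-x_i$ and write
\[
Q=-y^{-2}I-V_iy^{-1}+Q_i^{(0)}+Q_i^{(1)}y+\ldots,\qquad V_i=S_i-p_iJ .
\]
For any column or matrix with a simple pole we use the notation
\begin{equation}\label{laur}
\psi=c_iy^{-1}+d_i+f_iy+\ldots,\qquad \delta_i=d_i+S_ic_i .
\end{equation}
It is shown in the appendix that
\begin{equation}\label{key}
\begin{gathered}
\mathcal{D}\psi=2J\delta_i\,y^{-2}+\hat c_i\,y^{-1}+\hat d_i+O(y),\\
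\hat c_i=\dot c_i+2Jf_i-Y_ic_i+2JV_i\delta_i,\qquad
\hat d_i+S_i\hat c_i=\dot\delta_i-Y_i\delta_i-\mathcal{E}_ic_i,
\end{gathered}
\end{equation}
where $Y_i=2J(Q_i^{(0)}+V_iS_i)$ and
\[
\mathcal{E}_i=\dot S_i+2JQ_i^{(1)}-2[JQ_i^{(0)},S_i]-2(p_i^2+a_ib_i)JV_i .
\]
Take $\psi=\Psi$. Since $\mathcal{D}\Psi=0$, the double pole gives
\begin{equation}\label{loc}
d_i+S_ic_i=0,\qquad i=1,\ldots,N.
\end{equation}
The last equation in (\ref{key}) then becomes $\mathcal{E}_ic_i=0$. The matrix $c_i$ is invertible, because $w_1$ has residue $-I$. Therefore
\begin{equation}\label{eomS}
\dot S_i=-2JQ_i^{(1)}+2[JQ_i^{(0)},S_i]+2(p_i^2+a_ib_i)JV_i .
\end{equation}

Let the superscripts $(0)$ and $(1)$ denote the coefficients of $y^0$ and $y^1$ at $x_i$. The entries of (\ref{eomS}) are
\begin{align*}
\dot p_i&=-2u^{(1)}-2a_iv_-^{(0)}-2b_iv_+^{(0)},\\
\dot a_i&=2v_+^{(1)}+4p_iv_+^{(0)}+(4u^{(0)}+2p_i^2+2a_ib_i)a_i,\\
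\dot b_i&=-2v_-^{(1)}+4p_iv_-^{(0)}-(4u^{(0)}+2p_i^2+2a_ib_i)b_i .
\end{align*}
Here $u=\gamma_1-\sum_j\wp(x-x_j)$. The functions $v_\pm$ have the Bloch multipliers $\chi_{\mu,\nu}^{\pm1}$, and an entire function with constant multipliers is a multiple of an exponential. So for $\mu\notin\Lambda$ we have
\[
v_+=\sum_ja_j\phi(x-x_j),\qquad v_-=-\sum_jb_j\phi(x_j-x),
\]
and substitution gives (\ref{eom}). For $\mu=0$ we have instead
\[
v_+=e^{\nu x}\Bigl(C_++\sum_ja_je^{-\nu x_j}\zeta(x-x_j)\Bigr),\quad
v_-=e^{-\nu x}\Bigl(C_-+\sum_jb_je^{\nu x_j}\zeta(x-x_j)\Bigr).
\]
The $t_2$-derivatives of the two equalities in (\ref{res}) are linear equations for $C_+$ and $C_-$ respectively, each with the coefficient $2\kappa$. Thus the system (\ref{eomS}) is closed on $\mathcal{M}_N$ in this case too.

\section{The Lax representation and integrals of motion}

The function
\[
\Phi(x;\lambda,k)=e^{kx}\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)}
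\]
has the multipliers $\chi_{\lambda,k}$. Put
\[
\mathbf{\Phi}(x)=\diag\bigl(\Phi(x;\lambda,k),\Phi(x;\lambda-\mu,k-\nu)\bigr)=x^{-1}I+\mathbf{\Phi}_0+\mathbf{\Phi}_1x+\ldots
\]
Let $\mathcal{V}_{\lambda,k}$ be the $2N$-dimensional space of columns $\psi(x)$ with at most simple poles at the points $x_i+\Lambda$, whose components have the multipliers $\chi_{\lambda,k}$ and $\chi_{\lambda-\mu,k-\nu}$. For $\lambda,\lambda-\mu\notin\Lambda$ its elements are
\begin{equation}\label{ans}
\psi=\sum_j\mathbf{\Phi}(x-x_j)c_j .
\end{equation}
For such $\psi$ the coefficients (\ref{laur}), collected into $2N$-vectors, are $\delta=Lc$ and $f=Bc$. The $2\times2$ blocks of $L$ and $B$ are
\[
L_{ii}=S_i+\mathbf{\Phi}_0,\qquad B_{ii}=\mathbf{\Phi}_1,\qquad L_{ij}=\mathbf{\Phi}(x_{ij}),\qquad B_{ij}=\mathbf{\Phi}'(x_{ij})\quad(i\neq j).
\]

Let $J,Y,\mathcal{E}$ denote the block diagonal matrices with the blocks $J,Y_i,\mathcal{E}_i$, and put $M_0=Y-2JB$. Note that $[J,B]=0$, and that $[J,L]$ is block diagonal with the blocks $2JV_i$. Consider any path $(x_i,S_i)$ with $\dot x_i=2p_i$, and any solution of
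\[
\dot c=(M_0-[J,L]L)c .
\]
By (\ref{key}), $\hat c=0$. The operator $\mathcal{D}$ preserves the multipliers, so $\mathcal{D}\psi$ is determined by its polar parts and equals $-2\sum_j\mathbf{\Phi}'(x-x_j)J\delta_j$. Hence $\hat d=-2JB\delta$, and (\ref{key}) gives $\dot\delta=M_0\delta+\mathcal{E}c$. Since $L[J,L]L=[LJL,L]$ and the initial value of $c$ is arbitrary, we arrive at
\begin{equation}\label{lax}
\dot L-[M,L]=\mathcal{E},\qquad M=M_0+LJL .
\end{equation}
So the equations of motion are equivalent to the Lax equation $\dot L=[M,L]$. This completes the proof of (A) and shows that
\[
R(\lambda,k)=\det L
\]
is conserved.

List the first components of the $c_j$ before the second ones, and remove the exponentials $e^{kx_j}$, $e^{(k-\nu)x_j}$ by a diagonal conjugation. Then $L$ becomes $kI+\tilde L(\lambda)$, with
\begin{equation}\label{Lt}
\tilde L(\lambda)=\begin{pmatrix}A(\lambda)+\diag(p_i)&\diag(a_ie^{-\nu x_i})\\
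\diag(b_ie^{\nu x_i})&A(\lambda-\mu)-\diag(p_i+\nu)\end{pmatrix},
\end{equation}
where $A_{ii}=\zeta(\lambda)$ and $A_{ij}=\Phi(x_{ij};\lambda,0)$. For example, $\tr\tilde L^2$ yields the integral
\[
\sum_i(p_i^2+a_ib_i)-\sum_{i\neq j}\wp(x_{ij}),
\]
in addition to $\sum_ip_i$. The function $R$ is a monic polynomial in $k$ of degree $2N$, and
\begin{equation}\label{sym}
R(\lambda+\omega,k-\eta(\omega))=R(\lambda,k),\qquad R(\mu-\lambda,\nu-k)=R(\lambda,k).
\end{equation}
The first relation holds for $L$ itself. For the second we use $A(-\lambda)=-A(\lambda)^T$. It shows that the substitution replaces the diagonal blocks $L_1,L_2$ of $kI+\tilde L$ by $-L_2^T,-L_1^T$, which does not change the determinant.

Let us count the integrals for $\mu\notin\Lambda$. The residue of $A(\lambda)$ has rank one, so the coefficients of $R$ have at most simple poles, at $\lambda\equiv0$ and $\lambda\equiv\mu$. Let $\mathcal{B}$ be the affine space of all monic polynomials of degree $2N$ with such coefficients that satisfy (\ref{sym}). The leading coefficient of a difference of two of them is elliptic, so it is a linear combination of $1$ and
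\[
h(\lambda)=\zeta(\lambda)-\zeta(\lambda-\mu)+\nu .
\]
Both functions are invariant under $\lambda\to\mu-\lambda$. Hence the difference has even degree in $k$, and $\dim\mathcal{B}\leq2N$.

Now fix the $x_i$, give $k,p_i,a_i,b_i$ degree one, and put $s_i=p_i^2+a_ib_i$. Up to terms of degree at most $2N-2$,
\begin{equation}\label{top}
R=\prod_i(k^2-s_i)+\sum_i\Bigl[\zeta(\lambda)(k-p_i)+\bigl(\zeta(\lambda-\mu)-\nu\bigr)(k+p_i)\Bigr]\prod_{j\neq i}(k^2-s_j)+\ldots
\end{equation}
Choose $\lambda_1,\lambda_2$ with $h(\lambda_1)\neq h(\lambda_2)$, and take the coefficients of $1,k^2,\ldots,k^{2N-2}$ in $R(\lambda_1,k)$ and in $R(\lambda_1,k)-R(\lambda_2,k)$. Up to non-zero factors, their top degree parts are the coefficients of $\prod_i(k^2-s_i)$ and $\sum_ip_i\prod_{j\neq i}(k^2-s_j)$. For distinct $s_i$ these determine the pairs $(s_i,p_i)$ up to order. Therefore our $2N$ integrals are algebraically independent. It follows that $\dim\mathcal{B}=2N$ and that the map $\mathcal{M}_N\to\mathcal{B}$ has dense image.

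\section{The spectral curve}

The equation $R(\lambda,k)=0$ defines a curve in the group of characters $\mathcal{X}\cong(\CC^*)^2$. It is invariant under the involution $\iota(\lambda,k)=(\mu-\lambda,\nu-k)$. We begin with its branches at infinity, for an arbitrary point of $\mathcal{M}_N$.

Put $\mathbf{1}=(1,\ldots,1)^T$. Then $A(\lambda)=\lambda^{-1}\mathbf{1}\mathbf{1}^T+Z+O(\lambda)$ with antisymmetric $Z$. If $\mu\notin\Lambda$, the matrix $\lambda\tilde L$ has at $\lambda=0$ the simple eigenvalue $N$, with the eigenvector $(\mathbf{1},0)$. If $\mu=0$, this eigenvalue is double and semisimple, with the eigenvectors $(\mathbf{1},0)$ and $(0,\mathbf{1})$. The restriction of $\tilde L-N\lambda^{-1}I$ to the corresponding spectral subspace is then holomorphic. By (\ref{res}), its value at $\lambda=0$ in this basis is
\[
\frac1N\diag\Bigl(\sum_ip_i,\ -N\nu-\sum_ip_i\Bigr),
\]
and the two entries are different. So in both cases \emph{$\tilde L(\lambda)$ has exactly one eigenline, holomorphic or formal in $\lambda$, which tends to $(\mathbf{1},0)$ as $\lambda\to0$}. Likewise, exactly one eigenline tends to $(0,\mathbf{1})$ as $\lambda\to\mu$. They define two points at infinity $P_1,P_2$:
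\begin{equation}\label{br}
\begin{aligned}
k&=-\frac N\lambda-\frac1N\sum_ip_i+O(\lambda)&&\mbox{near }P_1,\\
k&=\nu-\frac N{\lambda-\mu}+\frac1N\sum_ip_i+O(\lambda-\mu)&&\mbox{near }P_2.
\end{aligned}
\end{equation}
On all other branches $k$ is bounded, because zero is a semisimple eigenvalue of the residues of $\tilde L$. It follows from (\ref{br}) that $\iota$ interchanges $P_1$ and $P_2$.

Multiply the two eigenvectors by $\lambda/N$ and $(\lambda-\mu)/N$, undo the conjugation and insert them into (\ref{ans}). We obtain solutions of (\ref{loc}) on the two branches:
\begin{equation}\label{fr}
\psi^{(1)}=e^{kx}\Bigl((1,0)^T+O(\lambda)\Bigr),\qquad
\psi^{(2)}=e^{(k-\nu)x}\Bigl((0,1)^T+O(\lambda-\mu)\Bigr).
\end{equation}

In the rest of this section $\mu\notin\Lambda$. Let $\Gamma$ be the curve $\sigma(\lambda)\sigma(\lambda-\mu)R=0$ completed by $P_1,P_2$. We claim that \emph{for generic $R\in\mathcal{B}$ it is smooth and connected, has genus $4N-1$, and contains no fixed points of $\iota$}.

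By (\ref{top}), at $p_i=0$ the top degree part of $\res_{\lambda=0}R$ is $\frac12\p_k\prod_i(k^2-s_i)$. It has $2N-1$ simple roots if the $s_i$ are positive and distinct. Hence a generic $\Gamma$ is smooth and unramified over $\lambda=0$, and by symmetry over $\lambda=\mu$. The space $\mathcal{B}$ is stable under adding constants to $R$. So, by Sard's theorem, a generic $\Gamma$ is smooth elsewhere too, and it misses the four fixed points of $\iota$.

The surface $\mathcal{X}$ contains no compact curves, so each component of $\Gamma$ contains $P_1$ or $P_2$. Suppose there were two components. The product of the differences $k-k'$, taken over points $(\lambda,k)$ of the first and $(\lambda,k')$ of the second, would be an elliptic function of $\lambda$ with poles and without zeros. Thus $\Gamma$ is connected.

The genus is found from the behavior of $\p_kR$, as in \cite{K80,RZ}. The differential $d\lambda/\p_kR$ is holomorphic and vanishes only over $\lambda=0$ and $\lambda=\mu$. It has simple zeros at the $2(2N-1)$ finite points there, and zeros of order $2N-1$ at $P_1,P_2$. Hence $2g-2=8N-4$, as claimed. The curve $\Gamma/\iota$ has genus $2N$, and the Prym variety has dimension $2N-1$.

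\section{The wave function and reconstruction of the tau-functions}

We now prove (B). Fix a point of $\mathcal{M}_N$ and the series $k(z)$ from (\ref{kl}). Substituting $k=k(z)$ into the first branch (\ref{br}), we define
\begin{equation}\label{lz}
\lambda(z)=-Nz^{-1}+\Bigl(\sum_ip_i\Bigr)z^{-2}+\ldots
\end{equation}
Let $\Psi(x,z)=w(x,z)e^{xz}$ be the matrix whose columns are $\psi^{(1)}$ at the point $(\lambda(z),k(z))$ and $\psi^{(2)}$ at the point $\iota(\lambda(-z),k(-z))$. Then $w=I+O(z^{-1})$, its coefficients have at most simple poles at the points $x_i+\Lambda$, and (\ref{mon}) and (\ref{loc}) hold. Write
\[
w_s=r_sy^{-1}+w_s^{(0)}+O(y),\qquad r=\sum_sr_sz^{-s}
\]
near $x_i$. In these terms (\ref{loc}) reads
\begin{equation}\label{rec}
r_{s+1}=-w_s^{(0)}-S_ir_s,\qquad\mbox{in particular}\quad r_1=-I .
\end{equation}

These properties determine the columns of $w$ up to scalar series, even if $\lambda(z)$ in (\ref{mon}) is only assumed to be $-Nz^{-1}+O(z^{-2})$. To see this, note first that the columns of $\Psi$ must be of the form (\ref{ans}). Indeed, a component of the difference is an exponential times a series with entire coefficients. If this series were non-zero, its leading coefficient would be an exponential as well. Dividing by the exponentials, including $e^{k(z)x}$ or $e^{-k(-z)x}$, we would get as the next coefficient an entire function whose increments are a non-zero multiple of $\eta(\omega)$. This is impossible, since an entire function with constant increments is affine. Now the residues of the columns give eigenvectors of $\tilde L$. By $r_1=-I$ their directions tend to $(\mathbf{1},0)$ and $(0,\mathbf{1})$, and such eigenlines are unique by Section 4.

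The main step is to satisfy the first equation in (\ref{sato}). Put
\[
\nabla=-(\p_x+z),\qquad T_j=\sum_{s=0}^j\nabla^{j-s}(w_s^\#w),
\]
and let $\equiv$ denote equality up to terms regular at $y=0$. Since $S_i^\#=-S_i$, equation (\ref{rec}) gives
\[
w_s^\#w\equiv\frac{r_s^\#r}{y^2}+\frac{\bigl(w_s^{(0)\#}-r_s^\#(z+S_i)\bigr)r}{y}
=\nabla\Bigl(\frac{r_s^\#r}{y}\Bigr)-\frac{r_{s+1}^\#r}{y}.
\]
As $r_0=0$, the polar parts in $T_j$ telescope:
\begin{equation}\label{tel}
T_j\equiv-\frac{r_{j+1}^\#\,r(z)}{y}.
\end{equation}
The same holds at the points $x_i+\omega$, where $S_i$ is replaced by $G_\omega S_iG_\omega^{-1}$. On the other hand, for every $j$ we have
\begin{equation}\label{symb}
e^{-xz}\,W^\dag We^{xz}=\sum_{s\geq0}\nabla^{-s}(w_s^\#w)=\nabla^{-j}T_j+O(z^{-j-1}).
\end{equation}
By (\ref{tel}), the polar part of this series is $O(z^{-j})$ for every $j$, so it vanishes. Thus $W^\dag W$ has entire coefficients. We show in the appendix that, together with (\ref{mon}), this implies
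\begin{equation}\label{const}
W^\dag W=\diag\bigl(g(\p),g(-\p)\bigr)
\end{equation}
for a series $g(z)=1+O(z^{-1})$ with constant coefficients. Dividing the first column of $w$ by $g(z)$, we achieve $W^\dag W=I$.

The remaining freedom is $w\to w\diag(g_0(z),g_0(-z)^{-1})$. By (\ref{w}), this is exactly the effect of multiplying all $\tau_n$ by $e^{l(\bt)}$ with affine $l$. By Section 2, the wave function of any elliptic solution with the given data has all the above properties at $t_2=t_3=\ldots=0$. It determines the solution up to a constant factor. This proves uniqueness in (B).

For existence, let $x$ be a regular point, and let $U(x)$ be the span of the rows of $\nabla^jw(x,z)$, $j\geq0$. It is an isotropic complement to $H_-$, so it defines a formal solution $\tau_n^x(\bt)$ with $\tau_0^x(0)=1$. The wave function of this solution at $\bt=(\epsilon,0,\ldots)$ is $w(x+\epsilon,z)e^{\epsilon z}$, because the rows of the latter have Taylor coefficients in $U(x)$. The correspondence of Section 2, applied over $\CC[[\epsilon]]$, therefore gives
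\begin{equation}\label{glue}
\tau_n^x(t_1+\epsilon,t_2,\ldots)=\tau_0^x(\epsilon,0,\ldots)\,\tau_n^{x+\epsilon}(\bt).
\end{equation}
The equation $W^\dag W=I$ implies $w_1=w_1^\#$, so $w_1$ is scalar. Its residues are $-I$. Hence there is an entire function $\tau(x)$, with simple zeros exactly at the points $x_i+\Lambda$, such that $w_1=-(\tau'/\tau)I$. By (\ref{w12}), $\tau_0^x(\epsilon,0,\ldots)=\tau(x+\epsilon)/\tau(x)$. Define
\begin{equation}\label{def}
\tau_n(x,t_2,t_3,\ldots)=\tau(x)\,\tau_n^x(0,t_2,t_3,\ldots).
\end{equation}
By (\ref{glue}), the Taylor expansion of these functions at a regular point $x$ is $\tau(x)\tau_n^x(\bt)$. So they solve (\ref{bil}).

Let us check that their coefficients are entire. By (\ref{symb}), $T_j=(-z)^jI+O(z^{-1})$, so the rows of the matrices $(-1)^jT_j$ form the basis $F^\alpha$ of $U(x)$. By (\ref{tel}), they have simple poles, and all their residues at a given pole are linear combinations of the two rows of $r(z)$. Hence
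\[
\mathcal{A}(x)=\mathcal{A}_{-1}\,y^{-1}+O(1),\qquad \operatorname{rank}\mathcal{A}_{-1}\leq2 .
\]
Regard antisymmetric matrices as 2-forms. The Pfaffians are then coefficients of the exterior powers of $\mathcal{A}$, and $\mathcal{A}_{-1}\wedge\mathcal{A}_{-1}=0$. So every Pfaffian has at most a simple pole, which is cancelled by the factor $\tau(x)$ in (\ref{def}).

Finally, define $l_\omega=\sum_ml_{\omega,m}t_m$ by $\log\rho_\omega(z)=-\sum_ml_{\omega,m}z^{-m}/m$. By (\ref{mon}), the two sides of (\ref{ell}) are then solutions with the same wave function at $t_2=t_3=\ldots=0$. They coincide after a constant is added to $l_\omega$. Thus the solution is elliptic, with the prescribed $k(z)$. By (\ref{rec}), the traceless part of $r_2$ is $S_i$, so it has the prescribed initial data.

It remains to find the higher flows. For the coordinates we follow \cite{PZ}. Write $(WJ^{m-1}\p^mW^\dag)_-=K_1\p^{-1}+K_2\p^{-2}+\ldots$, so that
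\[
K_1=\res_z z^m\Psi(z)J^{m-1}\Psi^\#(-z),\qquad K_2=-\res_z z^m\Psi(z)J^{m-1}\p_x\Psi^\#(-z).
\]
The Sato equation gives $\p_{t_m}w_1=-K_1$ and $\p_{t_m}w_2=-K_2-K_1w_1$, where $K_1w_1$ is scalar. Take the double pole of the first equation and the traceless part of the residue of the second. With the Laurent coefficients (\ref{laur}) of $\Psi$, the result is
\begin{equation}\label{flows}
\begin{aligned}
(\p_{t_m}x_i)\,I&=\res_z\,z^mc_i(z)J^{m-1}c_i^\#(-z),\\
\p_{t_m}S_i&=\res_z\,z^m\Bigl(c_i(z)J^{m-1}f_i^\#(-z)-f_i(z)J^{m-1}c_i^\#(-z)\Bigr).
\end{aligned}
\end{equation}
The last expression has the form $X-X^\#$ and is already traceless. The case $m=1$ is the translation $x_i\to x_i-t_1$.

The right hand sides do not change under $\Psi\to\Psi\diag(g_0(z),g_0(-z)^{-1})$. They are holomorphic functions on $\mathcal{M}_N$, since the eigenlines of Section 4 come from simple eigenvalues. For the same reason, the uniqueness argument for $w$ works over $\CC[[t_2,t_3,\ldots]]$. So at all times $w$ is the matrix constructed from the current values of $(x_i,S_i)$, up to normalization, and (\ref{flows}) are autonomous equations. They have a common formal solution through every point, hence the vector fields commute. This finishes the proof of (B). It also shows that the series $x_i(\bt)$, $S_i(\bt)$ converge near zero in any finite set of times.

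\section{Linearization on the Prym variety}

Let $\mu\notin\Lambda$ and let $\Gamma$ be generic. We have $R(\lambda(z),k(z))=0$ at all times, and the series (\ref{kl}) are constant. So $\p_{t_m}R$ vanishes on the branch at $P_1$, and hence on the connected curve $\Gamma$. Its degree in $k$ is less than $2N$, so it is zero. By density, $R$ is conserved by all flows on the whole of $\mathcal{M}_N$.

The spaces $\mathcal{V}_{\lambda,k}$ form a vector bundle on $\mathcal{X}$, with two maps $c$ and $\delta=Lc$ to $\CC^{2N}$. The determinant of $c$ has simple zeros at $\lambda\equiv0$ and $\lambda\equiv\mu$. For instance, near $\lambda=0$ a frame for the first components is formed by $\lambda\Phi_1$ and $\Phi_j-\Phi_1$, where $\Phi_j=e^{kx}\Phi(x-x_j;\lambda,0)$. Thus $\det\delta$ is a defining equation of the smooth curve $\Gamma\setminus\{P_1,P_2\}$, and the kernel of $\delta$ is a line bundle $\mathcal{K}$ on this curve. For $x_0\in\CC$, extend it to a bundle $\mathcal{K}_{x_0}$ on $\Gamma$ by taking $e^{-kx_0}\psi^{(1)}$ and $e^{-(k-\nu)x_0}\psi^{(2)}$ as frames at $P_1$ and $P_2$. Put $\mathcal{L}_{x_0}=\mathcal{K}_{x_0}^{-1}(-P_1-P_2)$. We claim that
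\begin{equation}\label{prym}
\mathcal{L}_{x_0}\otimes\iota^*\mathcal{L}_{x_0}\cong K_\Gamma,
\end{equation}
where $K_\Gamma$ is the canonical bundle.

Write $\wedge$ for the determinant of two columns, and take a non-zero $\tilde\psi\in\mathcal{K}_{\iota P}$ with residues $\tilde c_i$. They do not all vanish, since otherwise $\tilde\psi$ would be entire and zero at the $x_i$. As $\tr S_i=0$, any $\psi$ with simple poles satisfies
\[
\res_{x=x_i}\psi\wedge\tilde\psi=\delta_i\wedge\tilde c_i .
\]
For $\psi\in\mathcal{V}_P$ the function $\psi\wedge\tilde\psi$ is elliptic. So the non-zero functional $\sum_i\delta_i\wedge\tilde c_i$ annihilates the image of $\delta$.

For a non-zero $\psi\in\mathcal{K}_P$ the residues vanish, and the periods $\varpi(\omega)=\int_x^{x+\omega}\psi\wedge\tilde\psi\,dx$ define an element of $\operatorname{Hom}(\Lambda,\CC)=T_P\mathcal{X}$. Extend $\psi$ to a local section of $\mathcal{V}$ and differentiate it along $\ell\in T_P\mathcal{X}$. The function $\p_\ell\psi\wedge\tilde\psi$ has the increments $\ell(\omega)\,\psi\wedge\tilde\psi$. Integrating it around a period parallelogram with sides $\omega_1,\omega_2$, we get
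\[
2\pi\sqrt{-1}\,\sum_i\p_\ell\delta_i\wedge\tilde c_i=\ell(\omega_1)\varpi(\omega_2)-\ell(\omega_2)\varpi(\omega_1).
\]
Since $\delta$ has corank one, the left hand side is a non-zero multiple of $\p_\ell\det\delta$. Therefore $\varpi$ is a non-zero vector tangent to $\Gamma$. This identifies $\mathcal{K}\otimes\iota^*\mathcal{K}$ with the tangent bundle away from $P_1,P_2$. For the frames near $P_1$, (\ref{fr}) gives $\psi\wedge\tilde\psi=1+O(\lambda)$. So $\varpi=(1+O(\lambda))\,d/dk$ has a double zero at $P_1$, and the same is true at $P_2$. This proves (\ref{prym}). In particular, $\deg\mathcal{L}_{x_0}=g-1$. The solutions of (\ref{prym}) form a finite union of translates of the Prym variety.

We now use the usual relation between line bundles and subspaces of $H$ \cite{SW}. Take $z^{-1}$ as a formal parameter at $P_1$ and $P_2$, as in Section 5, and normalize the frames as the columns of $w$. Let $\tilde U(x)\subset H$ consist of the expansions of the sections of $\mathcal{L}_x$ with poles only at $P_1,P_2$. Then
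\[
\tilde U(x)\cap H_-=H^0(\Gamma,\mathcal{L}_x),\qquad H/(\tilde U(x)+H_-)=H^1(\Gamma,\mathcal{L}_x).
\]
If $x$ is a regular point, the values at $x$ of the components of $\psi\in\mathcal{K}$ and of their derivatives are such sections. Thus $U(x)\subset\tilde U(x)$, and $H^1=0$. By the Riemann-Roch theorem $H^0=0$ as well, whence $U(x)=\tilde U(x)$.

Suppose that two points of the level set have isomorphic bundles $\mathcal{L}_0$, and so isomorphic bundles $\mathcal{L}_x$. At a common regular point $x$ their subspaces $U(x)$ differ by an invertible diagonal series $G(z)$. Hence their wave functions are related by $w\to G(\infty)^{-1}w\,G(z)$. The poles are then the same, and by (\ref{loc}) the matrices $S_i$ differ by conjugation with $G(\infty)$. This is the scaling in (C). Conversely, the scaling does not change $\mathcal{L}_0$. So the map to the Picard variety is injective modulo scaling.

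The flows multiply $U(x)$ by $e^{-\Xi}$. Therefore the velocity $\mathbf{U}_m$ of $\mathcal{L}_x$ along the $m$-th flow is, up to sign, the class in $H^1(\Gamma,\mathcal{O})$ of the polar parts $z^m$ at $P_1$ and $-(-z)^m$ at $P_2$. It is constant on the level set. The involution interchanges $P_1,P_2$ and sends $z$ to $-z$, so these classes span the anti-invariant part of $H^1(\Gamma,\mathcal{O})$. This is the tangent space of the Prym variety. In particular, the image of the level set is open, and (C) is proved.

This also integrates the equations of motion. We have seen that $H^0(\Gamma,\mathcal{L}_x)=0$ at regular points. At $x=x_i$ this space cannot vanish, for then the normalized sections, which are the rows of $w$, would be holomorphic in $x$ near $x_i$. Hence the points $x_i+\Lambda$ are exactly the roots of the equation
\begin{equation}\label{theta}
\theta\Bigl(\mathbf{U}_1x+\sum_{m\geq2}\mathbf{U}_mt_m+\mathbf{Z}\Bigr)=0,
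\end{equation}
where $\theta$ is the Riemann theta-function of $\Gamma$ and $\mathbf{Z}$ is fixed by the initial data.

\section{Conclusion}

Elliptic solutions to the DKP hierarchy are governed by an extension of the Calogero-Moser system in which each momentum is replaced by a traceless $2\times2$ matrix. For $\mu\notin\Lambda$ there are no restrictions on the initial data, as in the KP case. Generic trajectories are given by (\ref{theta}), and they are straight lines on the Prym variety of an unramified double covering.

Some questions are not settled here. We have not considered tau-functions with multiple zeros. For $\mu=0$ we have proved (A) and (B) but not an analogue of (C). If also $\kappa=0$, equations (\ref{eomS}) remain valid, but our argument does not determine the constants $C_\pm$. Finally, we do not know whether the system (\ref{eom}) has a natural Hamiltonian structure.

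\section*{Appendix}

\subsection*{Proof of equations (\ref{key})}

We omit the index $i$, so that $V$ stands for $V_i$ here. From (\ref{laur}) and $\dot y=-2p$ we have
\begin{align*}
\dot\psi&=2pc\,y^{-2}+\dot c\,y^{-1}+\dot d-2pf+O(y),\\
\psi''+2Q\psi&=-2(d+Vc)y^{-2}-2(f-Q^{(0)}c+Vd)y^{-1}+2(Q^{(1)}c+Q^{(0)}d-Vf)+O(y).
\end{align*}
The coefficient of $y^2$ in $\psi$ has dropped out of the second line. The coefficient of $y^{-2}$ in $\mathcal{D}\psi$ is $2J(pJc+Vc+d)=2J\delta$, and
\[
\hat c=\dot c+2J(f-Q^{(0)}c+Vd),\qquad \hat d=\dot d-2pf-2J(Q^{(1)}c+Q^{(0)}d-Vf).
\]
The substitution $d=\delta-Sc$ gives the stated formula for $\hat c$. The matrices $J$ and $V$ anticommute, so
\[
SJ=pI-JV,\qquad SJV=-JVS,\qquad S^2=(p^2+ab)I .
\]
By the first of these relations, $f$ cancels in $\hat d+S\hat c$, and we are left with
\[
\hat d+S\hat c=\dot\delta-2(JQ^{(0)}-SJV)\delta-\Bigl(\dot S+2JQ^{(1)}-2[JQ^{(0)},S]+2SJVS\Bigr)c .
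\]
The other two relations turn this into $\dot\delta-Y\delta-\mathcal{E}c$.

\subsection*{Proof of equation (\ref{const})}

The operator $\Pi=W^\dag W$ has entire coefficients. By (\ref{mon}), its entries satisfy
\[
\Pi_{11}(x+\omega)=\rho_\omega(\p)^{-1}\,\Pi_{11}\,\rho_\omega(\p),\qquad
\Pi_{12}(x+\omega)=\chi_{\mu,\nu}(\omega)\,\rho_\omega(\p)^{-1}\,\Pi_{12}\,\rho_\omega(-\p)^{-1}.
\]
The highest non-constant coefficient of $\Pi_{11}$ would be entire and elliptic. Hence all its coefficients are constant.

Suppose that $\Pi_{12}\neq0$. Its leading coefficient is entire, with the multipliers $\chi_{\mu,\nu}$. This is impossible for $\mu\notin\Lambda$. For $\mu=0$ it means that, up to a constant factor,
\[
\Pi_{12}=e^{\nu x}K,\qquad K=(1+g_1\p^{-1}+g_2\p^{-2}+\ldots)\p^{-s},
\]
and $K(x+\omega)=\rho_\omega(\p+\nu)^{-1}K\rho_\omega(-\p)^{-1}$. From (\ref{lz}) we get
\[
\rho_\omega(z+\nu)\rho_\omega(-z)=1+\bigl(\kappa\,\eta(\omega)+C\omega\bigr)z^{-2}+O(z^{-3}),
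\]
where $C$ does not depend on $\omega$. Conjugation of $K$ by $\rho_\omega(\p+\nu)=1+O(\p^{-1})$ changes neither $g_1$ nor $g_2$. Therefore
\[
g_2(x+\omega)-g_2(x)=-\kappa\,\eta(\omega)-C\omega .
\]
The entire function $g_2$ must then be affine, which contradicts $\kappa\neq0$. So $\Pi_{12}=0$.

The entry $\Pi_{21}$ vanishes by the same argument, with $\mu,\nu,p_i$ replaced by $-\mu,-\nu,-p_i$ and $\rho_\omega(z)$ by $\rho_\omega(-z)^{-1}$. Finally, $\Pi^\dag=\Pi$ gives $\Pi_{22}(\p)=\Pi_{11}(-\p)$.

\end{document}
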